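\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cc}{\mathbf{c}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Gradings with connected Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which positive gradings of a polynomial ring satisfy
Hartshorne's theorem, in the sense that all their multigraded Hilbert
schemes are connected. When the grading has rank at least two, we show
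that this forces unique factorization in the monoid of degrees. We then
classify the gradings that satisfy Hartshorne's theorem after adjoining
two variables of independent degrees. They form one explicit family, in
which every Hilbert scheme is connected through a lexicographic ideal.
As a consequence we determine exactly which of the gradings attached to
edges of the $T$-graph admit a disconnected Hilbert scheme. All results
hold in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Hartshorne's theorem \cite{Hartshorne} that the Hilbert scheme of
projective space is connected is one of the few statements that hold for
every Hilbert polynomial. It is also true for the scheme of homogeneous
ideals with a fixed Hilbert function \cite{Pardue, PeevaStillman}. It
can fail when the standard grading is replaced by another one, and it is
natural to ask which property of the grading is responsible. In this
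paper we identify such a property, and show that the gradings for which
the theorem holds robustly are very close to the standard one.

Let $K$ be an algebraically closed field, and let $S$ be a polynomial
ring over $K$ in $n$ variables. Fix a grading of $S$ by an abelian group
$A$ that is generated by the degrees of the variables. The multigraded
Hilbert scheme $\Hilb^h_S$ of Haiman and Sturmfels
\cite{HaimanSturmfels} parameterizes the homogeneous ideals $I$ with
$\dim_K (S/I)_a=h(a)$ for all $a\in A$. The grading is \emph{positive}
if $S_0=K$, and its \emph{rank} is the rank of $A$. We say that $S$ is
\emph{Hilbert-connected} if $\Hilb^h_S$ is connected or empty for every
$h\colon A\to\NN$.

Besides the standard grading, every grading of a polynomial ring in two
variables is Hilbert-connected, by a theorem of Maclagan and Smith
\cite{MaclaganSmith}. In the other direction, Santos \cite{Santos} found
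a disconnected toric Hilbert scheme in $26$ variables. Hering and
Maclagan \cite{HeringMaclagan}, building on \cite{AltmannSturmfels},
proposed the $T$-graph as a tool for understanding connectedness and for
finding manageable disconnected examples. Recently Cid-Ruiz
\cite{CidRuiz} found such examples for the Cox ring of
$\PP^2\times\PP^1$, which has five variables. These constructions are
tied to particular gradings.

Our first result is an obstruction that applies to gradings in general.
Let $\Gamma=\{a\in A: S_a\neq 0\}$ be the \emph{degree monoid}. It is
\emph{free} if it is isomorphic to $\NN^k$ for some $k$.

\begin{theorem}\label{t:free}
Suppose that the grading of $S$ is positive and has rank at least two.
If $\Gamma$ is not free, then $\Hilb^h_S$ is disconnected for some $h$
of finite support.
\end{theorem}

Disconnectedness is thus a common phenomenon. For example, it occurs for
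the grading attached to any embedded projective toric variety that is
not a linear space. The proof turns two factorizations of one degree
into two explicit monomial ideals that lie in different connected
components.

Freeness of $\Gamma$ is not sufficient. The following definition
describes the gradings that survive all our obstructions.

\begin{definition}\label{d:qs}
A positive grading is \emph{quasi-standard} if the variables can be
listed as $x_1,\dots,x_k,y_1,\dots,y_s$, with $s\geq 0$, so that
\begin{enumerate}
\item the degrees of $x_1,\dots,x_k$ form a basis of $A$;
\item there is one monomial $y_0$ in $x_1,\dots,x_k$ such that
$\deg y_j=\deg y_0$ for all $j$.
\end{enumerate}
\end{definition}

The standard grading is the case $k=1$ and $y_0=x_1$. We always grade
$S[z_1,\dots,z_r]$ by $A\oplus\ZZ^r$, with the degrees of the $z_i$
forming the standard basis of $\ZZ^r$. A homogeneous ideal of this ring
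is the same as an increasing family of homogeneous ideals of $S$ indexed
by $\NN^r$, so its Hilbert schemes are nested Hilbert schemes of $S$.
The main result of this paper is the following classification.

\begin{theorem}\label{t:main}
For a positive grading of $S$ the following are equivalent.
\begin{enumerate}
\item The grading is quasi-standard.
\item The ring $S[z_1,\dots,z_r]$ is Hilbert-connected for every
$r\geq 0$.
\item The ring $S[z_1,z_2]$ is Hilbert-connected.
\end{enumerate}
\end{theorem}

For two natural classes of gradings no extra variables are needed. The
first consists of the gradings by $\ZZ^n/\ZZ\cc$, to which the study of
edges in every $T$-graph is reduced in \cite[\S 2]{HeringMaclagan}. We
write $\cc=\cc^+-\cc^-$, where $\cc^+,\cc^-\in\NN^n$ have disjoint
supports. The second consists of refinements of the standard grading,
which arise from diagonal group actions on projective space.

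\begin{theorem}\label{t:classes}
\mbox{}
\begin{enumerate}
\item\label{i:c} The grading by $\ZZ^n/\ZZ\cc$ is Hilbert-connected if
and only if $n\leq 2$, or one of $\cc^+$ and $\cc^-$ is zero or a
standard basis vector.
\item\label{i:refine} A grading of rank at least four that refines the
standard grading is Hilbert-connected if and only if it is
quasi-standard.
\end{enumerate}
\end{theorem}

We do not obtain a classification of all Hilbert-connected gradings
without adjoining variables. The cases left open, which include most
gradings of rank one, are described in Section~\ref{s:open}.

The connectedness statement in Theorem~\ref{t:main} is proved by walking
to a lexicographic ideal along binomial deformations. This strategy goes
back to \cite{Hartshorne, Pardue}, and binomial walks were used for the
standard grading by Mall \cite{Mall} and by Peeva and Stillman
\cite{PeevaStillman}. Lexicographic ideals in weighted polynomial rings
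are studied in \cite{DalzottoSbarra}. The converse combines
Theorem~\ref{t:free} with a fixed point theorem of Horrocks
\cite{Horrocks} and the classical problem of finding the lines that meet
four given lines. Encoding incidence conditions in a scheme of graded
submodules is familiar from quiver Grassmannians; compare
\cite{Reineke}.

\section{Positive gradings and their degree monoids}

In this section we fix notation and collect the general facts that we
need. Unless otherwise stated the grading is positive. A \emph{form} is
a nonzero homogeneous polynomial.

\subsection{Factorizations}

Since the grading is positive, there is a homomorphism
$\psi\colon A\to\ZZ$ that is positive on $\Gamma\setminus\{0\}$. We fix
one throughout. Order $A$ by setting $a\leq b$ if $b-a\in\Gamma$. An
\emph{atom} is a minimal element of $\Gamma\setminus\{0\}$. If $e$ is an
atom then $S_e$ is spanned by variables. A \emph{factorization} of
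$a\in\Gamma$ is a multiset of atoms with sum $a$. Every element has a
factorization, and $\Gamma$ is free exactly when this is always unique.

If $A$ has torsion, the irreducible factors of a form need not be
homogeneous. We use instead the following standard substitute.

\begin{lemma}\label{l:ufd}
The multiplicative monoid of forms modulo $K^*$ is a free commutative
monoid.
\end{lemma}

\begin{proof}
Let $L$ be the kernel of $\deg\colon\ZZ^n\to A$. A form $f$ is the
product of a monomial and an element $\tilde f$ of the Laurent
polynomial ring $K[L]$, and $\tilde f$ is well defined up to a unit.
Send $f$ to its orders of vanishing along the coordinate hyperplanes
together with the class of $\tilde f$. This identifies our monoid with
$\NN^n\times (K[L]\setminus\{0\})/K[L]^*$, which is free because $K[L]$
is factorial.
\end{proof}

The words \emph{prime} and \emph{coprime} will refer to this monoid. If
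one form divides another in $S$, then the quotient is a form, so there
is no ambiguity about divisibility. A form whose degree is an atom is
prime.

For $b_1,\dots,b_r\in\Gamma$, let $Q(b_1,\dots,b_r)$ be the sum of the
spaces $S_b$ for which $b\not\leq b_i$ for all $i$. This is a monomial
ideal of finite colength. Adding it to an ideal does not change the
degrees that lie below some $b_i$.

\subsection{Connected components}

The scheme $\Hilb^h_S$ is projective
\cite[Corollary 1.2]{HaimanSturmfels}, and contains only finitely many
monomial ideals \cite{Maclagan}. An ideal lies in the same connected
component as each of its initial ideals. In particular the $T$-graph of
a disconnected Hilbert scheme is disconnected.

We will use the following theorem of Horrocks \cite{Horrocks}. The case
of $\mathbb G_a^s$ follows from that of the additive group
$\mathbb G_a$ by induction.

\begin{theorem}[Horrocks]\label{t:horrocks}
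If $\mathbb G_a^s$ acts on a connected projective $K$-scheme, then the
set of fixed points is connected.
\end{theorem}

The next lemma allows us to discard superfluous variables.

\begin{lemma}\label{l:delete}
Let $e$ be an atom, and let $S'$ be obtained from $S$ by deleting some
variables of degree $e$. If $h(e)\leq\dim S'_e$, then $\Hilb^h_S$ and
$\Hilb^h_{S'}$ have the same number of connected components.
\end{lemma}

\begin{proof}
The group $\GL(S_e)$ acts on $S$ by graded automorphisms, and the
morphism $I\mapsto I_e$ from $\Hilb^h_S$ to a Grassmannian is
equivariant. The group is connected and acts transitively on the
Grassmannian with connected stabilizers. Hence the connected components
of $\Hilb^h_S$ correspond to those of a fiber. This fiber is the Hilbert
scheme for $h$ of the ring in which exactly $h(e)$ variables of degree
$e$ are kept. The same applies to $S'$, with the same fiber.
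\end{proof}

\section{A necessary condition for connectedness}\label{s:necessary}

In this section we prove Theorem~\ref{t:free}. We assume that the
grading has rank at least two and that $\Gamma$ is not free. The reader
may wish to look first at the small case in Section~\ref{s:twopoints}.

Choose $a\in\Gamma$ minimal among the elements with more than one
factorization. Then $a$ is not an atom. Moreover,
\begin{equation}\label{eq:disjoint}
\text{distinct factorizations of $a$ have no atom in common.}
\end{equation}
Indeed, if two of them shared an atom $e$, then $a-e$ would also have
two factorizations.

Suppose that $0<b<a$. Both $b$ and $a-b$ have unique factorizations, and
together these give a factorization $\gamma(b)$ of $a$. If
$0<b\leq b'<a$, then $\gamma(b)$ and $\gamma(b')$ both contain the atoms
of $b$. So $\gamma(b)=\gamma(b')$ by \eqref{eq:disjoint}. Note also that
$\gamma(b)=\gamma(a-b)$.

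\begin{definition}
For a factorization $\gamma$ of $a$, let $Z_\gamma\subset\PP(S_a)$ be
the set of classes of products $w_1w_2$, where $0<\deg w_1<a$ and
$\gamma(\deg w_1)=\gamma$.
\end{definition}

\begin{lemma}\label{l:Z}
The sets $Z_\gamma$ are closed, and every form of degree $a$ that is not
prime lies in one of them. If $w\in Z_\gamma$ and $w'\in Z_{\gamma'}$
with $\gamma\neq\gamma'$, then $w$ and $w'$ are coprime.
\end{lemma}

\begin{proof}
The set $Z_\gamma$ is a finite union of images of multiplication maps
$\PP(S_b)\times\PP(S_{a-b})\to\PP(S_a)$. This gives the first assertion,
and the second is clear. By the remarks above, every prime factor $\ell$
of a form in $Z_\gamma$ satisfies $\gamma(\deg\ell)=\gamma$, which gives
the third.
\end{proof}

We now construct two monomial ideals. Fix distinct factorizations
$\alpha$ and $\beta$ of $a$. Replacing each atom by a variable of that
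degree, we obtain coprime monomials $g_\alpha,g_\beta\in S_a$.

The monoid $\Gamma$ spans a pointed rational cone of dimension at least
two in $A\otimes\mathbb R$, so some extremal ray does not contain $a$.
Choose a homomorphism $\phi\colon A\to\ZZ$ that vanishes on this ray and
is positive on the rest of the cone, and choose a variable $x$ whose
degree lies on the ray. Since $\phi(a)>0$, there are variables
$u\mid g_\alpha$ and $v\mid g_\beta$ whose degrees $e$ and $e'$ satisfy
$\phi(e)>0$ and $\phi(e')>0$. Let $N$ be so large that $c=\deg x^N$
satisfies $\psi(c)>\psi(4a)$. Set
\[
m_0=g_\alpha g_\beta,\qquad m_1=x^Nm_0/u,\qquad m_2=x^Nm_1/v,
\]
and write $b_i=\deg m_i$. Thus $b_0=2a$, and
\[
b_1+e=b_0+c,\qquad b_2+e'=b_1+c.
\]
With $Q=Q(4a,\,b_0+c,\,b_1+c)$, define
\[
M_\alpha=\langle m_0,m_1,m_2,g_\beta^3\rangle+Q,\qquad
M_\beta=\langle m_0,m_1,m_2,g_\alpha^3\rangle+Q.
\]

\begin{lemma}\label{l:hf}
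The ideals $M_\alpha$ and $M_\beta$ have the same Hilbert function $h$.
Every $I\in\Hilb^h_S$ is nonzero in degrees $b_1$ and $b_2$, and
satisfies
\begin{gather}
\dim I_{2a}=1,\qquad \dim I_{3a}=\dim S_a+1,\label{eq:gens}\\
\dim I_{4a}<\dim S_{2a}+\dim S_a,\label{eq:syz}\\
\dim I_{b_0+c}<\dim S_c+\dim S_e,\label{eq:wire1}\\
\dim I_{b_1+c}<\dim S_c+\dim S_{e'}.\label{eq:wire2}
\end{gather}
\end{lemma}

\begin{proof}
Consider first the degrees $b\leq 4a$. Since $\psi(c)>\psi(4a)$, the
monomials $m_1$ and $m_2$ have no multiples there. In these degrees each
of our ideals is therefore generated by two monomials, of degrees $2a$
and $3a$, whose least common multiple has degree $4a$. So the Hilbert
functions agree in these degrees, and we obtain \eqref{eq:gens} and
\eqref{eq:syz}.

If $b\leq b_0+c$ or $b\leq b_1+c$, then $\phi(b)\leq\phi(2a)<\phi(3a)$.
Hence $g_\alpha^3$ and $g_\beta^3$ have no multiples of degree $b$, and
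the two ideals coincide in this degree. In all remaining degrees they
both equal $S$. This proves the first statement.

We have $b_2\not\leq b_0+c$, since otherwise $c\leq e+e'\leq 2a$. So in
degree $b_0+c$ the ideals are spanned by multiples of $m_0$ and $m_1$,
and the relation $x^Nm_0=um_1$ gives \eqref{eq:wire1}. Similarly
$b_0\not\leq b_1+c$, since $\phi(b_1+c)<\phi(b_0)$. So in degree $b_1+c$
they are spanned by multiples of $m_1$ and $m_2$, and the relation
$x^Nm_1=vm_2$ gives \eqref{eq:wire2}.
\end{proof}

The role of $m_1$ and $m_2$ is to stop the generator $m_0$ from
deforming to a general form.

\begin{lemma}\label{l:split}
Let $I\in\Hilb^h_S$, and let $f$ span $I_{2a}$. Then $f$ has no prime
factor of degree $a$.
\end{lemma}

\begin{proof}
Choose forms $f_1\in I_{b_1}$ and $f_2\in I_{b_2}$. By \eqref{eq:wire1},
the subspaces $S_cf$ and $S_ef_1$ of $I_{b_0+c}$ have nonzero
intersection. Thus $qf=\ell f_1$ for some forms $q\in S_c$ and
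$\ell\in S_e$. In the same way \eqref{eq:wire2} gives
$q'f_1=\ell'f_2$ for some forms $q'\in S_c$ and $\ell'\in S_{e'}$. Hence
\[
qq'f=\ell\ell'f_2.
\]
The function $\phi$ vanishes on the degree of every factor of $qq'$,
while $\ell$ and $\ell'$ are primes on whose degrees it is positive. It
follows that $f=\ell\ell'f'$ for a form $f'$ of degree $2a-e-e'$.

A prime factor of $f$ of degree $a$ would divide $f'$, so we would have
$e+e'\leq a$. There would then be a factorization of $a$ containing both
$e$ and $e'$. By \eqref{eq:disjoint} it would equal both $\alpha$ and
$\beta$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:free}]
For each factorization $\gamma$ of $a$, let
\[
Y_\gamma=\{I\in\Hilb^h_S : wI_{3a}\subseteq S_{2a}I_{2a}
\text{ for some } w\in Z_\gamma\}.
\]
The spaces $I_{3a}$ and $S_{2a}I_{2a}$ have constant dimension, so the
containment is a closed condition on the pair $(I,w)$. Since $Z_\gamma$
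is projective, $Y_\gamma$ is closed. We claim that every
$I\in\Hilb^h_S$ lies in exactly one of these finitely many sets.

Let $f$ span $I_{2a}$. By \eqref{eq:gens} we have
$I_{3a}=S_af\oplus Kp$ for a form $p$ that is not divisible by $f$. Thus
$I\in Y_\gamma$ if and only if $f$ divides $wp$ for some
$w\in Z_\gamma$. By \eqref{eq:syz} the subspaces $S_{2a}f$ and $S_ap$
have nonzero intersection, so $f$ divides $wp$ for some form $w\in S_a$.
As $f$ does not divide $p$, the forms $w$ and $f$ have a common prime
factor. Lemma~\ref{l:split} then shows that $w$ is not prime, so $w$
lies in some $Z_\gamma$.

Suppose that $f$ also divides $w'p$, where $w'\in Z_{\gamma'}$ and
$\gamma'\neq\gamma$. The forms $w$ and $w'$ are coprime by
Lemma~\ref{l:Z}, so $f$ divides $p$. This contradiction proves the
claim.

Finally, $g_\alpha\in Z_\alpha$ and $m_0$ divides $g_\alpha g_\beta^3$,
so $M_\alpha\in Y_\alpha$. By symmetry $M_\beta\in Y_\beta$. Hence these
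two ideals lie in different connected components.
\end{proof}

\section{The case of a free degree monoid}

In this section we prove Theorems~\ref{t:main} and~\ref{t:classes}. When
$\Gamma$ is free, its atoms form a basis of $A$. Choose variables
$x_1,\dots,x_k$ whose degrees are the atoms, and call the remaining
variables $y_1,\dots,y_s$. For $b\in\Gamma$ we write $x^b$ for the
unique monomial in $x_1,\dots,x_k$ of degree $b$. The grading is
quasi-standard exactly when all the $y_j$ have the same degree.

\subsection{Quasi-standard gradings}

Assume that the grading is quasi-standard, with $y_0$ as in
Definition~\ref{d:qs}. The ratio of two monomials of equal degree is
\[
y^v=y_0^{v_0}y_1^{v_1}\cdots y_s^{v_s}
\]
for some $v\in\ZZ^{s+1}$ with $\sum v_j=0$. Call such a vector
\emph{raising} if it is nonzero and its first nonzero entry is positive.
There is a term order $\prec$ with $m\prec my^v$ whenever $v$ is raising
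and both sides are monomials. To define it, first compare the values of
$\psi\circ\deg$, then prefer the smaller total degree in
$y_1,\dots,y_s$, and then use the lexicographic order with
$y_1\succ\dots\succ y_s\succ x_1\succ\dots\succ x_k$.

A monomial ideal $M$ is \emph{$v$-stable} if $my^v\in M$ for every
monomial $m\in M$ such that $my^v$ is a monomial. It is
\emph{lexicographic} if it is $v$-stable for every raising $v$. This
means that each $M_b$ is spanned by the largest monomials of degree $b$,
so there is at most one lexicographic ideal with a given Hilbert
function.

\begin{proposition}\label{p:walk}
If the grading is quasi-standard, then every connected component of
$\Hilb^h_S$ contains a lexicographic ideal. In particular $S$ is
Hilbert-connected.
\end{proposition}

\begin{proof}
Every component contains a monomial ideal $M$. Suppose that $M$ is not
lexicographic. Among the raising vectors for which $M$ is not stable,
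choose $v$ with $\sum|v_j|$ minimal. Define a linear map
$\sigma\colon S\to S$ by setting $\sigma(m)=my^v$ if this is a monomial,
and $\sigma(m)=0$ otherwise. It preserves degrees and is nilpotent on
each $S_b$. We claim that
\[
I_t=(1+t\sigma)M
\]
is an ideal for every $t\in K$.

Let $m\in M$ be a monomial and let $\xi$ be a variable. We must show
that $\xi\cdot(1+t\sigma)(m)\in I_t$. This is clear if
$\xi\sigma(m)=\sigma(\xi m)$. Otherwise $m'=\xi my^v$ is a monomial but
$my^v$ is not. Since $v_0\geq0$, this means that $\xi=y_i$ for some
$i\geq1$ with $v_i<0$, and that $y_i$ does not divide $m'$. In
particular $\sigma(m')=0$.

Let $j$ be the last index with $v_j>0$. Obtain $v'$ from $v$ by adding
one to $v_i$ and subtracting one from $v_j$. If the positive entries of
$v$ sum to one then $v'=0$, and otherwise $v'$ is raising. Moreover
$my^{v'}=m'/y_j$ is a monomial. By the minimality of $v$ it lies in $M$,
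so $m'\in M$. Therefore
\[
\xi\cdot(1+t\sigma)(m)=\xi m=(1+t\sigma)(\xi m-tm')\in I_t,
\]
which proves the claim.

The ideals $I_t$ define a morphism $\mathbb A^1\to\Hilb^h_S$ with
$I_0=M$. So $M'=\inn_\prec(I_1)$ lies in the same component as $M$. For
any monomial $\mu$, the map $1+\sigma$ preserves the span of the
monomials of degree $\deg\mu$ that are at least $\mu$. Hence $M'$
contains at least as many of these monomials as $M$ does. There is a
monomial $m\in M$ with $\sigma(m)\notin M$, and then
$\sigma(m)=\inn_\prec(m+\sigma(m))$ lies in $M'$. Thus $M'\neq M$, so at
least one of these counts has strictly increased. As there are finitely
many monomial ideals in $\Hilb^h_S$, repeating this step leads to a
lexicographic ideal.
\end{proof}

\subsection{Rigid chains of ideals}\label{s:chains}

We now assume that $\Gamma$ is free but that the $y_j$ do not all have
the same degree. Let $d$ be minimal among their degrees, and let
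$d'\neq d$ be another of their degrees. Choose variables $y$ and $y'$
among the $y_j$ with degrees $d$ and $d'$.

Setting $x_1=\dots=x_k=1$ identifies $S_b$ with the subspace $R_b$ of
$K[y_1,\dots,y_s]$ spanned by the monomials of degree at most $b$. Here
$R_b=0$ if $b\notin\Gamma$. This identification respects multiplication,
and sends $x^b$ to $1$. For $V\subseteq R_b$ we write
$\langle V\rangle_b$ for the ideal of $S$ generated by the corresponding
subspace of $S_b$.

The group $U=\mathbb G_a^s$ acts on $S$ by the graded automorphisms
$y_j\mapsto y_j+\lambda_jx^{\deg y_j}$. Its ring of invariants is
$K[x_1,\dots,x_k]$. Since $U$ is unipotent, it follows that
\begin{equation}\label{eq:fixedvector}
\text{every nonzero $U$-stable subspace of $S_b$ contains $x^b$.}
\end{equation}

Set $C=1+3\psi(d')$, $T=4C+2$, and $a=Td+3d'$. Let
$\mathbf i=(i_0,i_1,i_2,i_3)$ be a vector of integers with
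$1\leq i_j<T$. For $0\leq t\leq T$ define a subspace of $R_{a-td}$ by
\[
G_t(\mathbf i)=\sum_{j:\,i_j\geq t}R_d^{\,i_j-t}R_{jd'}
+\sum_{j:\,i_j<t}R_{jd'-(t-i_j)d}.
\]
Powers here denote products of subspaces, so $R_d^{\,i}$ may be smaller
than $R_{id}$. Note that $G_0(\mathbf i)=R_dG_1(\mathbf i)$. Let
$c_j=a-i_jd-jd'\in\Gamma$, and for $2\leq t\leq T$ set
\[
J_t(\mathbf i)=\langle G_t(\mathbf i)\rangle_{a-td}
+\langle x^{c_j}: i_j<t\rangle+Q\bigl(a-(t-1)d\bigr).
\]
All these subspaces and ideals are $U$-stable.

\begin{lemma}\label{l:rigid}
Write $J_t=J_t(\mathbf i)$ and $G_t=G_t(\mathbf i)$.
\begin{enumerate}
\item We have $(J_{t+1})_{a-td}=G_t$ for $1\leq t<T$, and
$J_2\subseteq\dots\subseteq J_T$.
\item Let $I_2\subseteq\dots\subseteq I_T$ be $U$-stable homogeneous
ideals such that each $I_t$ has the same Hilbert function as $J_t$. Then
$I_t=J_t$ for all $t$.
\end{enumerate}
\end{lemma}

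\begin{proof}
Since $a-td-c_j=jd'-(t-i_j)d$, we have
\[
(J_{t+1})_{a-td}=R_dG_{t+1}+\sum_{j:\,i_j\leq t}R_{jd'-(t-i_j)d}.
\]
Using $R_dR_b\subseteq R_{b+d}$, we see that this equals $G_t$. The
other generators of $J_t$ clearly lie in $J_{t+1}$, so (1) follows.

For (2), the Hilbert function of $I_t$ forces it to contain
$Q(a-(t-1)d)$, and to be nonzero in degree $c_j$ whenever $i_j<t$. By
\eqref{eq:fixedvector} it contains the corresponding monomials
$x^{c_j}$. For $t=T$ these already generate $J_T$, because $i_j<T$ for
all $j$. So $I_T\supseteq J_T$, and equality holds since the Hilbert
functions agree.

Now suppose that $I_{t+1}=J_{t+1}$. Then $(I_t)_{a-td}$ is contained in
$G_t$ by (1), and has the same dimension as $(J_t)_{a-td}=G_t$. Thus
$I_t$ contains all the generators of $J_t$, and so $I_t=J_t$.
\end{proof}

We next use these chains to produce four independent subspaces. For
$0\leq j\leq3$ let $n_j=(4-j)C$, and consider the subspaces
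\[
F=\sum_{j=0}^3R_d^{\,n_j}R_{jd'},\qquad E_j=R_d^{\,n_j+1}R_{jd'}
\]
of $R_a$. We denote the image of a subspace in $R_a/F$ by a bar.

\begin{lemma}\label{l:independent}
The spaces $\overline E_0,\dots,\overline E_3$ are nonzero, and their
sum is direct.
\end{lemma}

\begin{proof}
By the minimality of $d$, the space $R_d$ is spanned by $1$ and the
variables $y_i$ of degree $d$. Define the \emph{size} of a monomial to
be its total degree in these variables. If $j'>j$, then every monomial
in $E_{j'}$ has size at most $n_{j'}+1+3\psi(d')\leq n_j$. On the other
hand, a monomial in $E_j$ that is not in $F$ has size at least $n_j+1$.
So a monomial outside $F$ lies in at most one $E_j$. Since all our
spaces are spanned by monomials, the sum is direct.

We claim that the monomial $\mu=y^{n_j+1}(y')^j\in E_j$ is not in $F$.
Suppose that it lies in $R_d^{\,n_{j'}}R_{j'd'}$. Comparing sizes gives
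$j'\leq j$. Since $y'\notin R_d$, the factor from $R_{j'd'}$ is
divisible by $(y')^j$, and so $j'=j$. This factor must then be divisible
by $y(y')^j$. That is impossible, because $d+jd'\not\leq jd'$.
\end{proof}

\subsection{A Schubert problem with two solutions}

We keep the assumptions and notation of Section~\ref{s:chains}.

\begin{proposition}\label{p:schubert}
If $\Gamma$ is free and the grading is not quasi-standard, then
$S[z_1,z_2]$ is not Hilbert-connected.
\end{proposition}

\begin{proof}
Consider the sets
\[
B_0=\emptyset,\quad B_1=\{0,1\},\quad B_2=\{2,3\},\quad
B_3=\{0,3\},\quad B_4=\{1,2\}.
\]
For $0\leq r\leq4$, let $\mathbf i^r$ be the vector whose $j$th entry is
$n_j+1$ if $j\in B_r$, and $n_j$ otherwise. Write
$G^r_t=G_t(\mathbf i^r)$ and $J^r_t=J_t(\mathbf i^r)$. Then
\[
G^r_0=F+\sum_{j\in B_r}E_j,\qquad G^0_1\subseteq G^r_1.
\]

We first construct two $U$-stable ideals of $S[z_1,z_2]$, where $U$
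fixes $z_1$ and $z_2$. By Lemma~\ref{l:independent}, each
$\overline E_j$ contains a nonzero $U$-fixed vector $\epsilon_j$. Let
$W^{02}$ and $W^{13}$ be the preimages in $R_a$ of the planes
$K\epsilon_0+K\epsilon_2$ and $K\epsilon_1+K\epsilon_3$. For $W$ equal
to either of these, set
\[
J^r_1=\langle G^r_1\rangle_{a-d}+\langle W\rangle_a+Q(a).
\]
By Lemma~\ref{l:rigid}(1) we have chains
\[
J^0_1\subseteq J^r_1\subseteq J^r_2\subseteq\dots\subseteq J^r_T.
\]
The ideal $J^r_1$ depends on $W$ only in degree $a$, where it equals
$G^r_0+W$. For $r\geq1$, the set $B_r$ meets each of $\{0,2\}$ and
$\{1,3\}$ in exactly one element. So for both choices of $W$,
\begin{equation}\label{eq:dims}
\dim (J^0_1)_a=\dim F+2,\qquad
\dim (J^r_1)_a=\dim G^r_0+1\quad(r\geq1).
\end{equation}

We arrange the five chains on the steps of a staircase in $\NN^2$. For
$0\leq r\leq4$ and $1\leq t\leq T$, put $p=rT+t-1$ and define
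\[
\mathcal J(p,q)=
\begin{cases}
J^0_1 & \text{if } q<5-r,\\
J^r_t & \text{if } q=5-r,\\
S & \text{if } q>5-r.
\end{cases}
\]
For $p\geq5T$ let $\mathcal J(p,q)=S$. This family is increasing in both
$p$ and $q$, so $\bigoplus\mathcal J(p,q)z_1^pz_2^q$ is a $U$-stable
homogeneous ideal of $S[z_1,z_2]$. The two choices of $W$ give two such
ideals with the same Hilbert function $h$. By Theorem~\ref{t:horrocks},
it suffices to show that they lie in different components of the fixed
locus of $U$ in $\Hilb^h_{S[z_1,z_2]}$.

Let $\bigoplus\mathcal I(p,q)z_1^pz_2^q$ be any point of this fixed
locus. Write $I^r_t=\mathcal I(rT+t-1,\,5-r)$, and let
$V=\mathcal I(0,0)_a$. By Lemma~\ref{l:rigid}(2) we have $I^r_2=J^r_2$.
So $(I^r_1)_{a-d}$ is contained in $G^r_1$, and comparing dimensions
shows that the two are equal. It follows that
\[
(I^r_1)_a\supseteq R_dG^r_1+V=G^r_0+V.
\]
The ideals $\mathcal I(0,0)\subseteq I^0_1$ have the same Hilbert
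function, so they coincide. Now \eqref{eq:dims} shows that
$V\supseteq F$, that $\dim\overline V=2$, and that $\overline V$ has
nonzero intersection with each of
\[
\overline E_0\oplus\overline E_1,\qquad
\overline E_2\oplus\overline E_3,\qquad
\overline E_0\oplus\overline E_3,\qquad
\overline E_1\oplus\overline E_2.
\]

The first two conditions say that $\overline V=\ell\oplus\ell'$ for
lines $\ell\subset\overline E_0\oplus\overline E_1$ and
$\ell'\subset\overline E_2\oplus\overline E_3$. The third then says that
$\ell\subseteq\overline E_0$ or $\ell'\subseteq\overline E_3$, and the
fourth that $\ell\subseteq\overline E_1$ or
$\ell'\subseteq\overline E_2$. Hence exactly one of the closed
conditions
\[
V\subseteq F+E_0+E_2,\qquad V\subseteq F+E_1+E_3
\]
holds. The first is satisfied by $W^{02}$ and the second by $W^{13}$, so
the fixed locus is disconnected.
\end{proof}

We can now prove the remaining theorems of the introduction.

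\begin{proof}[Proof of Theorem~\ref{t:main}]
If $S$ is quasi-standard then so is $S[z_1,\dots,z_r]$, since the $z_i$
can be added to the list $x_1,\dots,x_k$. Thus (1) implies (2) by
Proposition~\ref{p:walk}. Clearly (2) implies (3).

Assume (3). The grading of $S[z_1,z_2]$ has rank at least two, so its
degree monoid $\Gamma\oplus\NN^2$ is free by Theorem~\ref{t:free}. Hence
$\Gamma$ is free, and (1) follows from Proposition~\ref{p:schubert}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:classes}]
\eqref{i:c} The case $n\leq2$ follows from \cite{MaclaganSmith}. If
$\cc^+$ or $\cc^-$ is zero, then the grading need not be positive, but
the monomials of any one degree are totally ordered by divisibility. So
there is at most one monomial ideal with a given Hilbert function, and
every ideal with this Hilbert function degenerates to it. If both are
nonzero and one of them is a standard basis vector, then the grading is
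quasi-standard with $s=1$, and Proposition~\ref{p:walk} applies.

In the remaining case the grading is positive of rank $n-1\geq2$, and
each variable is the only monomial of its degree. The degrees of the
variables are therefore distinct atoms, and $\cc^+$ and $\cc^-$ give two
factorizations of one element of $\Gamma$. We conclude by
Theorem~\ref{t:free}.

\eqref{i:refine} One direction is Proposition~\ref{p:walk}. For the
other, suppose that the grading is not quasi-standard. By
Theorem~\ref{t:free} we may assume that $\Gamma$ is free. Since the
grading refines the standard one, the degree of every variable is an
atom. So there are two atoms that are each the degree of several
variables. Choose two further atoms, and delete all but one variable in
each of these two degrees. The resulting ring has the form
$S'[z_1,z_2]$, where $S'$ is not quasi-standard. It has a disconnected
Hilbert scheme by Proposition~\ref{p:schubert}, and hence so does $S$ by
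Lemma~\ref{l:delete}.
\end{proof}

\section{Examples}

In this section we illustrate the theorems and describe their limits.

\subsection{A Hilbert scheme with two points}\label{s:twopoints}

Grade $S=K[x,y,z]$ by $\ZZ^3/\ZZ(2,-2,0)$. Let
$\mathfrak n=\langle x,y\rangle$, and set
\[
P=\langle x^2y^2,\,xy^2z,\,xyz^2,\,z^3\rangle
+\mathfrak n^9+z\mathfrak n^5+z^2\mathfrak n^4.
\]
The ideals $P+\langle x^6\rangle$ and $P+\langle y^6\rangle$ have
colength $44$ and the same Hilbert function $h$. We check that they are
the only points of $\Hilb^h_S$.

Let $I\in\Hilb^h_S$. Then $xyz^2\in I$, since this is the only monomial
of its degree. The ideal $I$ is one-dimensional in the degree of each
term of the sequence
\[
xyz^2,\qquad xy^2z^2,\qquad xy^2z,\qquad x^2y^2z,\qquad x^2y^2,
\]
and consecutive terms differ by multiplication by a variable. So $I$
contains all of them, and thus $P\subseteq I$. It follows that $I$
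contains a nonzero form $\lambda x^6+\mu y^6$, and hence contains
$\lambda x^8$ and $\mu y^8$. Since $h(\deg x^8)=1$, we conclude that
$\lambda\mu=0$.

The $T$-graph of this Hilbert scheme has two vertices and no edges. By
\cite{MaclaganSmith}, no disconnected example has fewer variables.

\subsection{Toric gradings}

Let $\mathcal A$ be a finite set of lattice points, and grade $S$ by
giving one variable the degree $(1,p)$ for each $p\in\mathcal A$. These
degrees are distinct atoms, so $\Gamma$ is free only if $\mathcal A$ is
affinely independent. Every other configuration has a disconnected
multigraded Hilbert scheme by Theorem~\ref{t:free}. The first case is
the plane conic, where $\mathcal A=\{0,1,2\}$. The Hilbert function
involved is not the one that defines the toric Hilbert scheme of
$\mathcal A$.

\subsection{Weighted polynomial rings}

A grading by positive integer weights is quasi-standard exactly when the
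weights are $(1,w,\dots,w)$ for some $w$, up to order. By
Theorem~\ref{t:main}, all nested Hilbert schemes indexed by $\NN^r$ are
connected for these weights, and for no others. In particular this fails
for the weights $(1,1,2)$ and $(1,2,4)$, although their degree monoids
are free. It also fails for the weights $(2,3)$. In that case
Theorem~\ref{t:free} shows that one extra variable is enough, so the
theorem of Maclagan and Smith does not extend to flags of ideals.

\subsection{The remaining cases}\label{s:open}

Suppose that $S$ is a positively graded Hilbert-connected ring with
$n\geq3$ that is not quasi-standard. Theorem~\ref{t:free} shows that
either the grading has rank one or its degree monoid is free, and
Theorem~\ref{t:main} shows that Hilbert-connectedness is lost on
adjoining two variables. We do not know whether such a ring exists. Two
small cases that our arguments do not decide are the weights $(1,1,2)$
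and the Cox ring of $\PP^1\times\PP^1$.

\end{document}
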